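\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rk}[lem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}_f}
\newcommand{\sh}{\mathrm{Sh}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\GSp}{\mathrm{GSp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\lie}{Lie}
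\DeclareMathOperator{\Sym}{Sym}

\title[Boundary charts at arbitrary level]{Compactifications of integral models of abelian type with arbitrary level and cone decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the boundary of normal integral models of Shimura varieties of abelian type at an arbitrary neat level. Every admissible cone decomposition, without refinement, gives a proper normal model. This model is unique and functorial, and it is projective when the decomposition is. Its boundary charts are Seifert bundles, on which the torus acts with finite stabilizers. We show that the stabilizers can be nontrivial, for every prime and already for Siegel data. Thus the description by torus torsors, which is asserted at all levels in the literature, does not hold in general. We prove that it does hold on a cofinal system of levels.
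\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a finite extension $F$ of $\bb Q_p$, with ring of integers $\OO$. Let $S$ be a Shimura variety of abelian type over $F$, of neat level $K$. Each cusp $\Phi$ carries a torsor $\Xi_\Phi\to C_\Phi$ under a split torus. Along a boundary stratum, the toroidal compactification $S^\Sigma$ is formally isomorphic to a torus embedding $\Xi_\Phi(\sigma)$ (see \cite{AMRT10} and \cite{Pin89}). We determine what becomes of this description over $\OO$ when neither $K$ nor $\Sigma$ is restricted.

\subsubsection*{Background on compactifications}
At primes of good reduction, the integral theory is due to Faltings--Chai \cite{FC90} in the Siegel case and to Lan \cite{Lan13} in the PEL case. Models defined by normalization were treated by Lan \cite{Lan16} for PEL type and by Madapusi \cite{Mad19} for Hodge type. The work closest to ours is Wu's extension to abelian type. For any level $K_pK^p$ with $K^p$ neat, \cite[Thm.~A and Thm.~4.39]{Wu25} asserts that a suitable \emph{refinement} of $\Sigma$ has a proper normal model whose boundary charts are torus torsors.

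Removing the refinement for projective $\Sigma$ is proposed in \cite[Rmk.~5.25]{Wu25}. In the PEL case this is the subject of \cite{Lan17}; see also \cite{KKN21} for the Siegel case. Mao and Wu \cite{MW26} have since proved uniqueness and functoriality for quasi-parahoric levels and a cofinal family of smooth projective decompositions.

The natural goal is a theory with torsor charts for every $K$ and every $\Sigma$. It turns out that $\Sigma$ causes no obstruction, but $K$ does. The torsor assertion, made without a condition on the level at $p$ in \cite{Lan16}, \cite[Thm.~4.1.5]{Mad19} and \cite[Thm.~4.39(3)]{Wu25}, is false in that generality.

\subsubsection*{Main results}
The right notion is that of a \emph{Seifert bundle} $\ca X\to\ca C$ (Definition \ref{def-seifert}; cf.\ \cite{Kol04}). Its fibers are still orbits of the torus, but finite stabilizers are allowed in characteristic $p$. The torus embedding $\ca X(\sigma)$ and its closed stratum $\ca X_\sigma$ are defined as for a torsor. We work with the \emph{models of abelian type} of Definition \ref{def-ab}, which include all the models of \cite{Wu25}.

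\begin{thmA}[Theorem \ref{thm-main}]
Let $\ca S$ be a model of abelian type of $S$, at any neat level. The torsors $\Xi_\Phi\to C_\Phi$ extend to Seifert bundles $\ca X_\Phi\to\ca C_\Phi$, depending only on $\ca S$, with the following property.

For every admissible cone decomposition $\Sigma$, there is a proper normal flat model $\ca S^\Sigma\supset\ca S$ of $S^\Sigma$. Its strata are normal and flat and extend those of $S^\Sigma$. Its completion along the stratum of $(\Phi,\sigma)$ is the completion of $\ca X_\Phi(\sigma)$ along $\ca X_{\Phi,\sigma}$.

The model $\ca S^\Sigma$ is unique in the sense of Definition \ref{def-cpt}, and it is functorial. It is a projective scheme whenever $\Sigma$ is projective.
\end{thmA}

Call $\ca S$ \emph{toroidal} if all the $\ca X_\Phi\to\ca C_\Phi$ are torsors. This does not depend on $\Sigma$. Wherever the theorem of Wu holds, Theorem A therefore gives torsor charts with no refinement. The next result shows that Seifert bundles cannot be avoided. Let $\ca A_{g,n}$ be the Siegel moduli scheme of genus $g$ and level $n\geq3$ prime to $p$.

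\begin{thmB}[Propositions \ref{prop-two} and \ref{prop-odd}]\leavevmode
\begin{enumerate}
\item Let $F=\bb Q_2$ and $g\geq 1$. There is a level at $2$ at which the normalization of $\ca A_{g,n}$ is not toroidal. For $g=1$, the compactification has local equation $t^2=2q$ at a cusp, and its reduced boundary is not a Cartier divisor.
\item Let $p$ be odd and $g\geq3$. The normalization of $\ca A_{g,n}$ at level $\Gamma_0(p)$ is not toroidal, however large $F$ is.
\end{enumerate}
\end{thmB}

Both examples belong to Case (DL) of \cite{Wu25}. The second is not the usual parahoric model, which is not finite over $\ca A_{g,n}$. In the positive direction we prove the following.

\begin{thmC}[Theorem \ref{thm-cofinal} and Proposition \ref{prop-hodge}]\leavevmode
\begin{enumerate}
\item For every model of abelian type, the levels at which its normalization is toroidal are cofinal.
\item In the Hodge-type case, the charts are torsors at all levels of type $\Gamma(p^m)$ or $\Gamma_1(p^m)$. If $p>2$ or $\sqrt{-1}\in F$, they are torsors at ordinary points for every level at $p$.
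\end{enumerate}
\end{thmC}

We do not obtain a necessary and sufficient condition on $K$ for toroidality. In particular, we do not know whether all normalizations of $\ca A_{2,n}$ are toroidal when $p$ is odd. Minimal compactifications are not studied here.

\subsubsection*{Method}
Unlike torsors, Seifert bundles are stable under quotients by arbitrary finite groups. So the passage from Hodge type to abelian type needs no freeness statement. The required group actions come from a functoriality theorem, which we prove by attaching to each point of a chart a Laurent-series point of $\ca S$. To handle all $\Sigma$, we place each cone in a projective Siegel decomposition at a deeper level and glue the resulting open pieces. For Theorem C(1), we produce units on the charts from $\mu_e$-torsors given by the Weil pairing.

We use two results from the existing integral theory, and Theorem B affects neither. One is the Siegel case with level prime to $p$. The other is Madapusi's flatness of the boundary when the level is induced from a hyperspecial Siegel level. From the integral theory of \cite{Wu25} we use only the definition of the models.

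\subsection*{Organization of the paper}
Section \ref{sec-zero} collects what we need in characteristic zero. Section \ref{sec-seifert} introduces Seifert compactifications and proves their functoriality. Theorems A, B and C are proved in Sections \ref{sec-cons}, \ref{sec-ex} and \ref{sec-torsor}.

\subsection*{Notation and Conventions}
\begin{itemize}[leftmargin=*]
\item Let $\overline\OO$ be the ring of integers of $\overline F$ and $k$ its residue field. Fix an embedding $\overline F\subset\bb C$ and a prime $l\neq p$. All reflex fields are assumed to lie in $F$.
\item A \emph{model} is normal, flat, separated and of finite type over $\OO$. Compactifications may be algebraic spaces; all other models are schemes.
\item Cones are closed, and $\sigma^\circ$ is the relative interior of $\sigma$. As in \cite{Wu25}, admissible decompositions are complete, finite and without self-intersections. A \emph{polarization function} for $\Sigma$ is a compatible family of superadditive functions $\psi$, positive away from $0$ and rational linear on each cone, whose maximal domains of linearity are the maximal cones. We call $\Sigma$ \emph{projective} if it has one.
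\item $V$ is a symplectic $\bb Q$-space with a self-dual lattice $\Lambda$, and $K(n)$ and $\Gamma(n)$ are the principal congruence subgroups. We omit the genus from $\ca A_{g,n}$ when it is clear. Other Siegel objects carry a superscript $\ddag$.
\end{itemize}

\section{Characteristic zero theory}\label{sec-zero}

We first recall facts from \cite[Ch.~4, 6, 7, 12]{Pin89}, \cite[\S3]{Har89} and \cite[\S2.1]{Mad19}, in the notation of \cite[\S1]{Wu25}. We then prove three lemmas.

\subsection{Boundary charts}
A \emph{Shimura variety} is an open and closed subscheme $S$ of some $\sh_K(G,X)_F$ with $K$ neat. A morphism of Shimura varieties is \emph{standard} if it comes from a morphism of Shimura data and a Hecke translation. It is a \emph{covering} if moreover it identifies the adjoint data. Coverings are finite \'etale.

A cusp label representative $\Phi=(Q_\Phi,X_\Phi^+,g_\Phi)$ determines groups $U_\Phi\subset P_\Phi\subset Q_\Phi$ and a mixed Shimura variety $\sh_{K_\Phi}$ of level $K_\Phi=P_\Phi(\A)\cap g_\Phi Kg_\Phi^{-1}$. The common stabilizer $\Delta_\Phi^\circ$ of the interior cones acts on it through a finite quotient. The \emph{chart} $\Xi_\Phi$ is the union of the components of $\Delta^\circ_\Phi\backslash\sh_{K_\Phi}$ that belong to $S$. It is a torsor under a split torus $\EE_\Phi$ over a smooth quasi-projective scheme $C_\Phi$. Write $M_\Phi$ and $N_\Phi$ for the character and cocharacter lattices. The space $N_{\Phi,\bb R}=U_\Phi(\bb R)(-1)$ contains the open cone $\PP_\Phi^+$ and its rational closure $\PP_\Phi$.

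\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} The normal proper algebraic space $S^\Sigma$ has strata $Z_\Upsilon$, indexed by the classes $\Upsilon=[(\Phi,\sigma)]$ with $\sigma\in\Sigma(\Phi)$ and $\sigma^\circ\subset\PP_\Phi^+$. A strata-preserving isomorphism $\theta_\Upsilon$ identifies the completion of $\Xi_\Phi(\sigma)$ along its closed stratum with that of $S^\Sigma$ along $Z_\Upsilon$.
\item\label{P2} A standard morphism $f:S_1\to S_2$ sends each $\Phi_1$ to some $\Phi_2$. It induces an equivariant map $f_\Phi:\Xi_{\Phi_1}\to\Xi_{\Phi_2}$ and sends $\PP^+_{\Phi_1}$ into $\PP^+_{\Phi_2}$. Given $\Sigma_1$ and $\Sigma_2$, it extends over the open union of those strata whose cones are carried into cones of $\Sigma_2$, compatibly with $f_\Phi$ and $\theta$.
\item\label{P3} Suppose that $G_1^\der\to G_2$ has finite kernel. Then $f_\Phi$ and $C_{\Phi_1}\to C_{\Phi_2}$ are finite, $N_{\Phi_1}\to N_{\Phi_2}$ is injective, and $\PP^+_{\Phi_1}$ is the preimage of $\PP^+_{\Phi_2}$. (In that convex preimage it is an open orbit of a group of isometries.) Each $\Sigma_2$ induces an admissible $\Sigma_1$, and $S_1^{\Sigma_1}\to S_2^{\Sigma_2}$ is finite. The preimage of a stratum is a union of strata, each open and closed in it.
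\item\label{P4} Let $f$ be a Galois covering whose group $H$ consists of standard automorphisms. The disjoint union of the charts of the strata above $Z_{[(\Phi,\sigma)]}$ is an $H$-torsor $\widetilde\Xi_\Phi\to\Xi_\Phi$. It does not depend on $\sigma$, and $H$ commutes with the torus action.
\end{enumerate}

\subsection{Monodromy and coverings}\label{subsec-mon}
Apply \ref{P4} to the open normal subgroups of $K$. We get an action of $\pi_1(\Xi_\Phi)$ on $\lie G^{\ad}\otimes\A$ through $\Ad(g_\Phi Kg_\Phi^{-1})$. Its restriction to $\sh_{K_\Phi}$ comes from the tower of $P_\Phi$. The fundamental group $N_\Phi\otimes\widehat{\bb Z}(1)$ of a geometric fiber of $\Xi_\Phi\to C_\Phi$ acts through its natural inclusion in $U_\Phi(\A)$. In particular, $\pi_1(\Xi_\Phi)$ acts on $\lie U_\Phi\otimes\A$ by the cyclotomic character.

Call $\xi\in\Xi_\Phi(\overline F)$ \emph{bounded} if the inertia group at $\xi$ acts on $\lie G^{\ad}\otimes\bb Q_l$ through a finite quotient.

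\begin{lem}\label{lem-bounded}
If $f$ is standard and $\xi$ is bounded, then $f_\Phi(\xi)$ is bounded. The converse holds if $G_1^\der\to G_2$ has finite kernel.
\end{lem}
\begin{proof}
Lift $\xi$ to the tower of all levels. An element of inertia then acts at $\xi$ and at $f_\Phi(\xi)$ by $\Ad(a)$ and $\Ad(f(a))$, for some $a\in G_1(\bb Q_l)$. If $a$ is central, then $f(a)$ is semisimple. By Grothendieck's monodromy theorem \cite[Appendix]{ST68}, an open subgroup of inertia acts unipotently. This gives the first claim. If $f(a)$ is central and $f$ is injective on $\lie G_1^\der$, then $a$ is central. This gives the second.
\end{proof}

\begin{lem}\label{lem-galois}
Let $f:\sh_{K_1}(G_1,X_1)\to\sh_K(G,X)$ be a covering. For arbitrarily small $K_1'\subset K_1$, every connected component of $\sh_{K_1'}(G_1,X_1)_F$ is Galois over its image, and its Galois group consists of standard automorphisms.
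\end{lem}
\begin{proof}
After conjugating $K$, we may assume that the Hecke translation is trivial. The group $G$ acts on $G_1$ by conjugation through $G^{\ad}$. As $K$ is compact, there are arbitrarily small $K$-stable $K_1'$. For $\gamma\in G(\bb Q)_+$ and $a\in G_1(\A)$ with $\gamma^{-1}f(a)\in K$, the rule
\[[x,b]\longmapsto[\gamma x,\gamma b\gamma^{-1}a]\]
defines a standard automorphism of $\sh_{K_1'}$ over $\sh_K$.

Suppose that $[x,b]$ and $[x',b']$ have the same image, with $x,x'$ in a fixed component of $X_1$. Then $x'=\gamma x$ and $f(b')\in\gamma f(b)K$ for some $\gamma\in G(\bb Q)_+$. The automorphism with $a=(\gamma b\gamma^{-1})^{-1}b'$ sends the first point to the second. So these automorphisms act transitively on the geometric fibers.
\end{proof}

\subsection{Prescribing cones}
For a rational isotropic $W\subset V$, let $\PP_W\subset\Sym^2W_{\bb R}$ be the cone spanned by the $w^2$ with $w\in W$, and let $\PP_W^+$ be its interior. Linear forms on $\Sym^2W$ are quadratic forms on $W$. Admissible decompositions at level $K(n)$ correspond to admissible $\Gamma(n)$-invariant decompositions of $\bigcup_W\PP_W$. The next lemma adapts Voronoi's convex hull construction (cf.\ \cite[II.5]{AMRT10} and \cite{Loo14}).

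\begin{lem}\label{lem-cones}
Let $v_1,\dots,v_r\in\PP_W$ be nonzero and rational. Let $\ell_1,\dots,\ell_s$ be positive definite rational forms on $W$ with $\ell_j(v_i)\geq1$ for all $i,j$. Assume that each cone $\tau_j$, spanned by the $v_i$ with $\ell_j(v_i)=1$, meets $\PP_W^+$.

Then, for all sufficiently divisible $n$ prime to $p$, there is a projective admissible decomposition at level $K(n)$ which contains every $\tau_j$ and has a polarization function equal to $\ell_j$ on $\tau_j$.
\end{lem}
\begin{proof}
Choose an $\mathrm{Sp}(\Lambda)$-stable lattice $L\subset\Sym^2V$ containing the $v_i$ and $\Sym^2\Lambda$. Choose an integer $b$ such that $b\,\ell_j(w^2)>1$ for all $j$ and all nonzero $w\in W\cap\Lambda$. The $v_i$, together with the $v\in L\cap\PP_W$ satisfying $\min_j\ell_j(v)\leq1$, form a finite set. Choose $n_0\geq3$ prime to $p$ so that this set injects into $L/n_0L$. Put
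\[\ca V=\Gamma(n_0)\{v_1,\dots,v_r\}\cup\{bw^2:0\neq w\in\Lambda\},\qquad
\psi(x)=\sup\Big\{\sum a_v: x=\sum_{v\in\ca V}a_vv,\ a_v\geq0\Big\}.\]
If $x\in\PP_{W'}$, only elements of $\ca V\cap\PP_{W'}$ can occur in such a sum.

Fix $W'$, and let $\ca R$ be the set of forms on $W'_{\bb R}$ that are at least $1$ on $\ca V\cap\PP_{W'}$. These forms have minimum at least $1/b$ on $W'\cap\Lambda$. By Minkowski's theorem they are positive definite, with determinant bounded below. Hence for $x\in\PP_{W'}^+$ the sets $\{\ell\in\ca R:\ell(x)\leq \mathrm{const}\}$ are compact, and they are cut out by finitely many of the inequalities. So $\ca R$ is a locally finite rational polyhedron, and $\ell(x)$ attains its minimum at a vertex.

The normal cones at the vertices, with their faces, thus form a fan covering $\PP^+_{W'}$. The normal cone at $\ell$ is spanned by the finitely many $v\in\ca V\cap\PP_{W'}$ with $\ell(v)=1$, and it is the locus where $\psi=\ell$.

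Let $d=\dim\PP_{W'}$. In the cone of a vertex $\ell$, a sum $x$ of $d$ linearly independent such $v$ is an interior lattice point with $\ell(x)=d$. The arithmetic--geometric mean inequality bounds $\det\ell\cdot\det x$, so $\det x$ is bounded. Therefore there are finitely many vertices modulo the stabilizer of $W'$ in $\Gamma(n_0)$. By reduction theory, the part in $\PP^+_{W'}$ of any rational polyhedral subcone of $\PP_{W'}$ meets only finitely many cones of the fan. So the fan covers $\PP_{W'}$.

These fans consist of the cones over the bounded faces of $\{\psi\geq1\}\cap\PP_{W'}$. They are therefore compatible as $W'$ varies, and $\psi$ is a polarization function. For $W'=W$, our choices give $\ell_j\in\ca R$, with normal cone $\tau_j$.

Finally, take a multiple $n$ of $n_0$ such that the generators in $\ca V$ of each cone are distinct modulo $nL$. Then any $\gamma\in\Gamma(n)$ fixes $\sigma\cap\gamma\sigma$ pointwise. So there are no self-intersections at level $n$.
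\end{proof}

\section{Seifert compactifications}\label{sec-seifert}

\subsection{Seifert bundles}
Let $\Xi\to C$ be a torsor over $F$ under a split torus with character lattice $M$. Consider a model $\ca C$ of $C$ and an equivariant model
\[\ca X=\underline{\spec}_{\ca C}\bigoplus_{\chi\in M}\ca L_\chi\]
of $\Xi$ with $\ca L_0=\OO_{\ca C}$. For $c\in\ca C(k)$, let $R_c$ be the strict henselization at $c$, and put $B_c=\bigoplus_\chi\ca L_\chi\otimes R_c$. This is a normal graded domain, so its units are homogeneous. Let $M_c\subset M$ be the group of their degrees. We have $\chi\in M_c$ exactly when $\ca L_\chi\ca L_{-\chi}$ does not vanish at $c$. Thus units of these degrees exist over a Zariski neighborhood of $c$.

\begin{definition}\label{def-seifert}
We call $\ca X\to\ca C$ a \emph{Seifert bundle} if every $M_c$ has finite index in $M$.
\end{definition}

In this case $\ca X$ is, near $c$, finite over the torsor $\spec\OO_{\ca C}[M_c]$. The fiber over $c$ is set-theoretically one orbit, with stabilizer $\spec k[M/M_c]$. So $\ca X$ is a torsor if and only if $M_c=M$ for all $c$.

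For a cone $\sigma$, put
\[\ca X(\sigma)=\underline{\spec}_{\ca C}\bigoplus_{\chi\in\sigma^\vee}\ca L_\chi,\qquad \ca X_\sigma=\underline{\spec}_{\ca C}\bigoplus_{\chi\in\sigma^\perp}\ca L_\chi .\]
Near $c$, these are finite over the corresponding toric schemes for $M_c$. Their algebras are integrally closed in $\OO_{\ca X}$, so they are models. The scheme $\ca X(\sigma)$ is stratified by the $\ca X_\tau$, for the faces $\tau$ of $\sigma$. A cocharacter in $\sigma^\circ$ grades its algebra by $\bb Z_{\geq0}$, with $\OO_{\ca X_\sigma}$ in degree $0$. Completion along $\ca X_\sigma$ replaces the sum of the graded pieces by their product.

\begin{definition}\label{def-cpt}
Let $\ca S$ be a model of a Shimura variety $S$. A \emph{Seifert compactification} of $\ca S$ for $\Sigma$ is a proper model $\ca S^\Sigma$ of $S^\Sigma$, together with Seifert bundles $\ca X_\Phi\to\ca C_\Phi$ extending $\Xi_\Phi\to C_\Phi$ compatibly with equivalences of cusps, such that the following hold.
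\begin{enumerate}[label=(\alph*)]
\item The $Z_\Upsilon$ extend to a stratification by reduced locally closed subspaces $\ca Z_\Upsilon$. The strata with $\sigma=0$ make up $\ca S$.
\item Each $\theta_\Upsilon$ extends to an isomorphism $\ca X_\Phi(\sigma)^\wedge_{\ca X_{\Phi,\sigma}}\cong(\ca S^\Sigma)^\wedge_{\ca Z_\Upsilon}$. The two stratifications agree on the spectrum of each complete local ring.
\item $\ca X_\Phi(\overline\OO)$ is the set of bounded points of $\Xi_\Phi(\overline F)$.
\end{enumerate}
\end{definition}

By (b), $\ca Z_\Upsilon\cong\ca X_{\Phi,\sigma}$ is normal and flat, and the closure relations are those of the generic fiber.

For a polarization function $\psi$, put $D_\psi=\sum_\rho\psi(\nu_\rho)\overline{\ca Z}_\rho$. Here $\rho$ runs over the classes of rays, and $\nu_\rho$ is the primitive generator. On a chart, a multiple of $D_\psi$ is locally the divisor of a homogeneous unit of $\ca X_\Phi$. So $D_\psi$ is $\bb Q$-Cartier.

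\subsection{Functoriality}

\begin{lem}\label{lem-ext}
Let $Y_1,Y_2$ be models, possibly algebraic spaces. Suppose that $f:Y_{1,F}\to Y_{2,F}$ sends $Y_1(\overline\OO)$ into $Y_2(\overline\OO)$, and that the reduction of $f(y)$ depends only on that of $y$. Then $f$ extends to $Y_1$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the closure of the graph. By flatness, all $k$-points of $Y_1$ and of $\Gamma$ lift to $\overline\OO$. The hypotheses therefore say that $\Gamma(k)\to Y_1(k)$ is bijective. So $\Gamma\to Y_1$ is separated, quasi-finite, birational and surjective. By Zariski's main theorem it is an isomorphism.
\end{proof}

\begin{prop}\label{prop-funct}
Let $\ca S_1^{\Sigma_1}$ and $\ca S_2^{\Sigma_2}$ be Seifert compactifications, and let $f:\ca S_1\to\ca S_2$ have standard generic fiber. Then each $f_\Phi$ extends to $\ca X_{\Phi_1}\to\ca X_{\Phi_2}$. Moreover, $f$ extends over the open union of the strata whose cones are carried into cones of $\Sigma_2$, compatibly with charts and strata.

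In particular, a Seifert compactification is unique if it exists, and its charts do not depend on $\Sigma$.
\end{prop}
\begin{proof}
Let $L/F$ be finite, and let $R$ be $L$, $\OO_L$ or the residue field of $L$. Take $\xi\in\ca X_\Phi(R)$ and $\nu\in N_\Phi\cap\PP^+_\Phi$, and let $\sigma$ be the cone with $\nu\in\sigma^\circ$. Then $\nu(t)\xi$ is an $R[t]$-point of $\ca X_\Phi(\sigma)$ which meets the closed stratum at $t=0$. Through $\theta$ it gives an $R[[t]]$-point of $\ca S^\Sigma$, and hence a point
\[a_\nu(\xi)\in\ca S(R((t))).\]
The map $a_\nu$ is compatible with change of $R$. It is injective, because $\ca S^\Sigma$ is separated.

By Lemma \ref{lem-bounded} and condition (c), $f_\Phi$ preserves $\OO_L$-points. For such a point we have
\[f(a_\nu(\xi))=a_{f\nu}(f_\Phi(\xi)).\]
Indeed, this holds over $L((t))$ by \ref{P2}, applied after refining $\Sigma_1$, and therefore over $\OO_L((t))$. Reduce this identity modulo the maximal ideal of $\OO_L$. As $a_{f\nu}$ is injective, the reduction of $f_\Phi(\xi)$ depends only on that of $\xi$. By Lemma \ref{lem-ext}, $f_\Phi$ extends.

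The extension is equivariant, so it induces $\ca X_{\Phi_1}(\sigma_1)\to\ca X_{\Phi_2}(\sigma_2)$ whenever $f(\sigma_1^\circ)\subset\sigma_2^\circ$. Let $x$ be a closed point of the special fiber in the stratum of $\sigma_1$. Using $\theta$ on both sides, we obtain $\spec\widehat\OO_x\to\ca S_2^{\Sigma_2}$. By \ref{P2}, this map agrees with $f$ on all infinitesimal neighborhoods of the stratum in $\spec\widehat\OO_x[1/p]$. That stratum is nonempty by flatness, and $\widehat\OO_x$ is a domain. So the two maps agree on $\spec\widehat\OO_x[1/p]$, and Lemma \ref{lem-ext} applies again.

For the last assertion, take $f$ to be the identity.
\end{proof}

\subsection{Two known results}
Let $K^\ddag=\GSp(\Lambda\otimes\bb Z_p)K^{\ddag,p}$, with $K^{\ddag,p}$ neat and stabilizing $\Lambda$. Let $\ca A$ be the Siegel moduli scheme over $\OO$ of this level.

\begin{thm}[Faltings--Chai, Lan]\label{thm-siegel}
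Let $\Sigma^\ddag$ be projective, with polarization function $\psi^\ddag$.
\begin{enumerate}
\item $\ca A$ has a Seifert compactification $\ca A^{\Sigma^\ddag}$, which is a projective scheme. Its charts $\ca X^\ddag\to\ca C^\ddag$ are torsors. They classify principally polarized $1$-motives $\ca Q=[Y\to\ca G]$ with level structure prime to $p$.
\item There is a morphism from $\ca A^{\Sigma^\ddag}$ to the projective minimal compactification $\ca A^{\min}$. It is compatible with strata, and $-D_{\psi^\ddag}$ is relatively ample.
\item Let $\spf\widehat A$ be an affine open of the completion along a stratum. On the preimage of $\ca A$ in $\spec\widehat A[1/p]$, the universal abelian scheme and $\ca Q$ have isomorphic $m$-torsion for every $m\geq1$.
\end{enumerate}
\end{thm}

See \cite[III.7.3, IV.6, V.5]{FC90}, \cite{Lan13}, and \cite[\S6]{Lan17} in the case of good reduction. The comparison with $\theta$ is in \cite{Lan12} and \cite[\S2.2]{Mad19}. Condition (c) is the N\'eron--Ogg--Shafarevich criterion for $1$-motives (\cite{ST68} and \cite[\S4]{Ray94}).

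\begin{thm}[{Madapusi \cite[Thm.~1 and Thm.~4.1.5]{Mad19}}]\label{thm-mad}
Let $(G_0,X_0)$ be a subdatum of the Siegel datum, let $K_0=G_0(\A)\cap K^\ddag$, and let $\Sigma^\ddag$ be smooth and projective. In the normalization of $\ca A^{\Sigma^\ddag}$ in $\sh_{K_0}(G_0,X_0)$, the preimage of each stratum has dense generic fiber.
\end{thm}

\section{Compactifications of integral models of abelian type}\label{sec-cons}

\subsection{The models}

\begin{definition}\label{def-ab}
A model $\ca S$ of $S$ is \emph{of abelian type} if each connected component of $S$ is the image of a covering $T\to S$, with $T\subset\sh_{K_1}(G_1,X_1)_F$ connected, for which the following holds. There is a standard morphism $\phi:T\to\ca A_{n,F}$, injective on $G_1^\der$, with $n\geq3$ prime to $p$, such that $\ca S$ and $\ca A_n$ have the same normalization $\ca T$ in $T$.
\end{definition}

We may shrink $K_1$ and replace $n$ by a multiple prime to $p$. Since $\GSp(\A)=\GSp(\bb Q)\GSp(\widehat{\bb Z})$, we may also assume that $\phi$ involves no Hecke translation. Let $(G_0,X_0)$ be the Hodge-type datum with $G_0=\phi(G_1)$.

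\begin{lem}
The models $\ca S_{K_2}$ over $\OO_{E_2,v_2}$ of \cite[\S4]{Wu25} are of abelian type.
\end{lem}
\begin{proof}
They are built from a Hodge-type datum $(G',X')$ with reflex field in $F=E_{2,v_2}$ and a central isogeny $G'^{\der}\to G_2^\der$. After a normalized finite base change, $\ca S_{K_2}$ is open and closed in a finite quotient of a disjoint union of normalizations of Siegel models in Shimura varieties for $G'$ \cite[Constructions 4.16 and 4.36]{Wu25}.

So each geometric component $\Gamma\backslash X^+$ of $\sh_{K_2}$ is covered by a geometric component $\Gamma'\backslash X^+$ for $G'$, and the covering is finite on normalized models. After conjugating by an element of $G_2^{\ad}(\bb Q)$, it is induced by the identity of $X^+$.

As in \cite{Lov17}, let $G_1$ be the identity component of $G'\times_{G_2^{\ad}}G_2$, with the Shimura datum containing $X^+$. Its reflex field lies in $F$, and its derived group is $G'^{\der}$. For small $K_1$, the neutral geometric component of $\sh_{K_1}$ maps compatibly to $\Gamma'\backslash X^+$ and $\Gamma\backslash X^+$ by standard morphisms. The two normalizations agree on this component after a finite extension of $F$. Both are defined over $F$, so they agree on the connected component $T$ that contains it.
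\end{proof}

Fix $T$ and $\phi$. We first compactify $\ca T$.

\subsection{Boundary charts}
Let $\Phi$ be a cusp of $T$, and let $\ca X^\ddag\to\ca C^\ddag$ be the chart at its image. Let $\ca X_\Phi$ and $\ca C_\Phi$ be the normalizations of $\ca X^\ddag$ in $\Xi_\Phi$ and of $\ca C^\ddag$ in $C_\Phi$.

\begin{lem}\label{lem-chart}
The morphism $\ca X_\Phi\to\ca C_\Phi$ is a Seifert bundle satisfying condition \textup{(c)}. If $\sigma$ is the preimage of a cone $\sigma^\ddag$, then $\ca X_\Phi(\sigma)\to\ca X^\ddag(\sigma^\ddag)$ is finite.
\end{lem}
\begin{proof}
Locally, $\ca X^\ddag=\spec R^\ddag[q^\chi:\chi\in M^\ddag]$. The integral closure of this ring in the graded ring of $\Xi_\Phi$ is $M_\Phi$-graded. The $q^\chi$ are units in it, and their degrees form a subgroup of finite index. Its degree-zero part is integral over the ring generated by $R^\ddag$ and the $q^\chi$ with $\chi\in\ker(M^\ddag\to M_\Phi)$. Each of these $q^\chi$ is a function on $C_\Phi$, and we must show that it is regular on $\ca C_\Phi$. By normality, it suffices to show that it takes a unit value at each $c\in\ca C_\Phi(\overline\OO)$.

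Lift $c$ to $\xi\in\sh_{K_\Phi}(L)$, with $L/F$ finite. Define $\nu\in N^\ddag$ by $\langle\chi,\nu\rangle=\mathrm{val}_L\,q^\chi(\xi)$. The $1$-motive at $\xi$ is the translate of one with good reduction by $\nu(\varpi_L)$. So inertia acts on its $l$-adic Tate module by $\exp(t_l\nu)$, where $t_l$ is the tame character \cite[\S4.6]{Ray94}. The Galois action takes values in $\phi(P_\Phi)(\bb Q_l)$. Hence
\[\nu\in\lie\phi(P_\Phi)\cap\lie U^\ddag=\phi(\lie U_\Phi),\]
the equality holding because both sides are the part of weight $-2$. Thus $\langle\chi,\nu\rangle=0$ for $\chi$ in the kernel, as required.

Condition (c) follows from Lemma \ref{lem-bounded} and finiteness over $\ca X^\ddag$. Finally, $\sigma^\vee$ is the image of $(\sigma^\ddag)^\vee$. So each homogeneous function on $\ca X_\Phi(\sigma)$ has a power in $\OO_{\ca C_\Phi}q^\chi$ for some $\chi\in(\sigma^\ddag)^\vee$. This gives the last claim.
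\end{proof}

\subsection{Induced cone decompositions}
Let $\kappa$ be the function field of $T$, and let $\kappa_0\subset\kappa$ be that of $\phi(T)$. Let $\mathbf A$ be the universal abelian variety over $\kappa_0$.

\begin{lem}\label{lem-field}
For some $m$ and some finite Galois extension $F'/F$, the field $\kappa$ embeds over $\kappa_0$ in $\kappa_0F'(\mathbf A[m])$.
\end{lem}
\begin{proof}
The assertion is geometric, so we may work over $\bb C$ with a component $\Gamma\backslash X^+$ of $T$. Neat arithmetic subgroups of $G_0(\bb Q)$ lie in $G_0^\der(\bb Q)=G_1^\der(\bb Q)$. So for small $K_0$, a component $T_0$ of $\sh_{K_0}(G_0,X_0)$ covers $\Gamma\backslash X^+$ over $\ca A_n$. By \cite[Prop.~1.15]{Del71}, $T_0$ is a closed subvariety of the Siegel variety of some level $K'\subset K(n)$. If $K(m)\subset K'$, then the function field of $T_0$ lies in the field generated by $\mathbf A[m]$ over the function field of its image in $\ca A_n$.
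\end{proof}

\begin{prop}\label{prop-induced}
Let $\Sigma$ be induced by a projective $\Sigma^\ddag$. The normalization $\ca T^\Sigma$ of $\ca A_n^{\Sigma^\ddag}$ in $T$ is a Seifert compactification of $\ca T$, with charts $\ca X_\Phi$.
\end{prop}
\begin{proof}
\emph{Step 1: the preimage of each Siegel stratum has dense generic fiber.} For smooth $\Sigma^\ddag$, this follows from Theorem \ref{thm-mad} by going-down, since $\ca T^\Sigma$ is finite and surjective over a component of the normal scheme considered there. In general, choose a smooth projective refinement of $\Sigma^\ddag$. By Proposition \ref{prop-funct}, its Siegel compactification maps to $\ca A_n^{\Sigma^\ddag}$, sending strata into strata. The map of normalizations is surjective, and the claim follows.

\emph{Step 2: two finite algebras.} Let $\ca W$ be a small affine open of the stratum of $\Upsilon^\ddag=[(\Phi^\ddag,\sigma^\ddag)]$. Let $\spf\widehat A$ be the completion along $\ca W$, and let $\spf\widehat A_\eta$ be the completion of the generic fiber along $\ca W_F$. The ring $\widehat A_\eta$ is flat over $\widehat A$. Write $(-)_\eta=-\otimes_{\widehat A}\widehat A_\eta$. Pull back the two finite morphisms
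\[\ca T^\Sigma\to\ca A_n^{\Sigma^\ddag},\qquad\coprod_{[(\Phi,\sigma)]\mapsto\Upsilon^\ddag}\ca X_\Phi(\sigma)\to\ca X^\ddag(\sigma^\ddag)\]
to $\spec\widehat A$. We obtain finite $\widehat A$-algebras $A'$ and $A''$, which are normal by excellence. The maps $\theta$ give an isomorphism $A'_\eta\cong A''_\eta$. We show that it restricts to $A'\cong A''$.

\emph{Step 3: $A'$ maps into $A''$.} A connected factor of $A''$ has the form $\widehat B=\prod_dB_d$, where $B=\bigoplus_{d\geq0}B_d$ is a normal domain graded by some $\nu\in\sigma^\circ$. It is a subring of the domain $\widehat B_\eta=\prod_dB_d[1/p]$. Through $\theta$, the field $\kappa$ embeds in $\Frac\widehat B_\eta$, and $\kappa_0$ lands in $\Frac\widehat B$. Since $A'$ is finite over $\widehat A$ and $\widehat B$ is normal, it suffices to prove that $\kappa\subset\Frac\widehat B$.

Put $\bb K=\Frac B$ and $\bb K'=\bb KF'(\ca Q[m])$, with $m$ and $F'$ as in Lemma \ref{lem-field}. The field $\kappa_0F'(\mathbf A[m])$ is Galois over $\kappa_0$, so it contains the image of $\kappa$ under any $\kappa_0$-embedding. By Theorem \ref{thm-siegel}(3),
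\[\kappa\subset(\bb K'\cdot\Frac\widehat B)\cap\Frac\widehat B_\eta .\]
It remains to see that $\bb K'$ and $\Frac\widehat B_\eta$ are linearly disjoint over $\bb K$.

Represent points of $\ca Q[m]$ by pairs $(y,g)\in Y\times\ca G$ such that $g^m$ is the image of $y$. The action of $\bb G_m$ through $m\nu$ lifts to $\ca Q[m]$, by $(y,g)\mapsto(y,\nu(t)(y)g)$. So the integral closure $\widetilde B$ of $B[1/p]$ in $\bb K'$ is a domain graded by $\frac1m\bb Z_{\geq0}$. Then $\widetilde B\otimes_B\widehat B_\eta=\prod_d\widetilde B_d$ is a domain, which is the required disjointness.

\emph{Step 4: the map $A'\to A''$ is an isomorphism.} Let $B'$ be a connected factor of $A'$, and let $B''$ be the corresponding factor of $A''$. By Step 1, the flat $B'$-algebra $B'_\eta$ is nonzero. We have $B''\subset B''\otimes_{B'}B'_\eta=B'_\eta$. So $B''$ is finite and torsion-free of rank one over the normal domain $B'$, and therefore equals $B'$.

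These isomorphisms are determined by $\theta$, so they glue as $\ca W$ varies. Let $\ca Z_\Upsilon$ be the image of $\ca X_{\Phi,\sigma}$. It is open and closed in the reduced preimage of the Siegel stratum.

\emph{Step 5: strata are preserved.} Let $\tau$ be a face of $\sigma$. The closure of the $\tau$-stratum of $\spec\widehat B$ is the spectrum of a completed graded domain. So this stratum is irreducible, and its generic point comes from the $\tau$-stratum of $\spec\widehat B_\eta$. It maps into a single Siegel stratum, and hence into a single $\ca Z_{\Upsilon'}$. By \ref{P1}, applied at the generic point, $\Upsilon'$ is the class of $\tau$.
\end{proof}

\subsection{Arbitrary cone decompositions}

\begin{prop}\label{prop-all}
Let $\Sigma$ be admissible for $T$. After replacing $K_1$ by any sufficiently small subgroup and $\Sigma$ by its pullback, $\ca T$ has a Seifert compactification $\ca T^\Sigma$ with charts $\ca X_\Phi$. It is a scheme, and it is projective if $\Sigma$ is.
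\end{prop}
\begin{proof}
\emph{Choice of level.} Let $\Upsilon=[(\Phi,\sigma)]$, and regard $\PP_\Phi$ as a subset of a Siegel cone $\PP_W$. We apply Lemma \ref{lem-cones} to the following data. For general $\Sigma$, take one positive definite rational form $\ell_1$, and take the generators $v_i$ of $\sigma$ scaled so that $\ell_1(v_i)=1$.

If $\Sigma$ has a polarization function $\psi$, let $\tau_j$ be the finitely many maximal cones of $\Sigma(\Phi)$ containing $\sigma$. Let the $v_i$ be their generators, scaled so that $\psi(v_i)=1$. The linear form $\ell_j$ equal to $\psi$ on $\tau_j$ satisfies $\ell_j\geq\psi$, with equality exactly on $\tau_j$.

This form is positive on $\overline{\PP}_\Phi\smallsetminus\{0\}$. Indeed, suppose that $\ell_j(y)=0$ with $y\in\overline{\PP}_\Phi$, and take $x\in\tau_j^\circ$. Then $\psi(x)\leq\psi(x+ty)\leq\ell_j(x)=\psi(x)$ for all $t\geq0$. So $x+ty\in\tau_j$ for all $t$, which gives $y\in\tau_j$ and $y=0$. By \ref{P3} and separation of convex sets, $\ell_j$ therefore extends to a positive definite rational form on $W$.

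There are finitely many $\Upsilon$, so one multiple $n'$ of $n$ works for all of them. The conclusion of Lemma \ref{lem-cones} is stable under translation by $\Gamma(n)$. Now replace $n$ by $n'$ and shrink $K_1$ accordingly. For every $\Upsilon=[(\Phi,\sigma)]$ at the new level, some projective $\Sigma_\Upsilon^\ddag$ induces a decomposition $\Sigma_\Upsilon$ that contains $\sigma$. In the projective case, $\Sigma_\Upsilon$ contains all the $\tau_j$, and $\Sigma^\ddag_\Upsilon$ has a polarization function $\psi^\ddag$ equal to $\psi$ on them.

\emph{Gluing.} Let $\ca U_\Upsilon\subset\ca T^{\Sigma_\Upsilon}$ be the open union of the strata of the faces of $\sigma$. By Proposition \ref{prop-funct}, the $\ca U_\Upsilon$ glue along their common strata to a scheme $\ca T^\Sigma$ with generic fiber $T^\Sigma$. Conditions (a), (b) and (c) hold by Proposition \ref{prop-induced}.

Let $\Sigma_*$ be induced by a common projective refinement of the $\Sigma^\ddag_\Upsilon$. The proper surjections $\ca T^{\Sigma_*}\to\ca T^{\Sigma_\Upsilon}$, restricted over the $\ca U_\Upsilon$, glue to a proper surjection $\ca T^{\Sigma_*}\to\ca T^\Sigma$. The source is projective, so $\ca T^\Sigma$ is separated and proper.

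\emph{Projectivity.} The maps $\ca U_\Upsilon\to\ca A_n^{\min}$ glue. It suffices to show that $-D_\psi$ is ample on each irreducible component $Y$ of each fiber. Let the generic point of $Y$ lie in $\ca Z_\Upsilon$, with $\Upsilon=[(\Phi,\sigma)]$.

A stratum in $\overline{\ca Z}_\Upsilon$ either comes from a cone of $\Sigma(\Phi)$ containing $\sigma$, or belongs to a deeper cusp. In the second case the Siegel toric rank is larger, by \ref{P3}, so the stratum does not meet $Y$. Thus $Y$ lies in the open union of the strata of the faces of the $\tau_j$. This open set is also an open subscheme of $\ca T^{\Sigma_\Upsilon}$, and on it $D_\psi$ is the pullback of $D_{\psi^\ddag}$. Since $Y$ is proper, it is finite over a fiber of $\ca A_n^{\Sigma_\Upsilon^\ddag}\to\ca A_n^{\min}$. We conclude by Theorem \ref{thm-siegel}(2).
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm-main}
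Let $\ca S$ be a model of abelian type, and let $\Sigma$ be any admissible cone decomposition.
\begin{enumerate}
\item $\ca S$ has a unique Seifert compactification $\ca S^\Sigma$. Its charts do not depend on $\Sigma$.
\item If $\Sigma$ is projective, then $\ca S^\Sigma$ is a projective scheme.
\item A morphism between models of abelian type with standard generic fiber extends to their charts. It extends to their compactifications if the cone decompositions are compatible.
\item The normalization of $\ca S$ at a smaller level is of abelian type, and its charts are the normalizations of those of $\ca S$.
\end{enumerate}
\end{thm}
\begin{proof}
Uniqueness, independence of $\Sigma$ and (3) follow from Proposition \ref{prop-funct}. For existence, assume that $S$ is connected. By Lemma \ref{lem-galois} and Proposition \ref{prop-all}, we can choose $T\to S$ to be Galois, with a group $H$ of standard automorphisms, and such that $\ca T^\Sigma$ exists for the pullback of $\Sigma$.

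The group $H$ acts on the normalization $\ca T$, with quotient $\ca S$. By Proposition \ref{prop-funct}, it acts on $\ca T^\Sigma$. It also acts on the model $\widetilde{\ca X}\to\widetilde{\ca C}$ of each $\widetilde\Xi_\Phi$ in \ref{P4}. Put
\[\ca S^\Sigma=\ca T^\Sigma/H,\qquad\ca X_\Phi=\widetilde{\ca X}/H,\qquad\ca C_\Phi=\widetilde{\ca C}/H .\]
The first quotient exists as a normal proper algebraic space \cite[Thm.~3.1.13]{CLO12}, and it is projective if $\ca T^\Sigma$ is. The other two are quotients of quasi-projective schemes.

The action of $H$ preserves the grading by $M_\Phi\otimes\bb Q$. So $\OO_{\ca X_\Phi}$ is graded, with degree-zero part $\OO_{\ca C_\Phi}$. Let $c\in\ca C_\Phi(k)$, and let $\chi$ lie in $M_{c'}$ for all $c'$ above $c$. Over the semilocal ring at these points, the degree-$\chi$ part of $\OO_{\widetilde{\ca X}}$ is free, and a generator is a unit. The product of its $H$-conjugates is an invariant unit of degree $|H|\chi$. Hence $\ca X_\Phi\to\ca C_\Phi$ is a Seifert bundle, and $\ca X_\Phi(\sigma)=\widetilde{\ca X}(\sigma)/H$.

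Define the strata of $\ca S^\Sigma$ as the images of those of $\ca T^\Sigma$. Completion is flat, so it commutes with taking $H$-invariants. Therefore (a) and (b) descend, and (c) follows from Lemma \ref{lem-bounded}. This proves (1) and (2).

For (4), let $S'$ be the preimage of $S$ at a level $K'\subset K$. If $K_1$ is small, then $T\to S$ has standard lifts to $S'$, indexed by $K/K'$, and they cover all components. So the normalization $\ca S'$ is of abelian type. The charts of $\ca T$ are finite and jointly surjective over those of $\ca S'$, and finite over those of $\ca S$. Hence the charts of $\ca S'$ are finite over those of $\ca S$.
\end{proof}

\begin{rk}
Up to normalized base change, the charts of \cite{Wu25} are finite quotients of normalizations of Siegel charts. So they satisfy (c), by Lemma \ref{lem-bounded}. Whenever the conclusion of \cite[Thm.~4.39]{Wu25} holds, uniqueness identifies its compactification and its charts $\ca S^*_{K_\Phi}$ with ours. If $F=E_v$ for the reflex field $E$, then formal gluing \cite{MB96} descends $\ca S^\Sigma$, for the whole of $\sh_K(G,X)$, to $\OO_{E,(v)}$.
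\end{rk}

\section{Charts that are not torsors}\label{sec-ex}

In this section $K\subset K(n)$ differs from $K(n)$ only at $p$, and $\ca S$ is the normalization of $\ca A_{g,n}$ at level $K$. By Theorem \ref{thm-main}(4), its charts are the normalizations of the Siegel charts. They are therefore the charts considered in \cite{Lan16}, \cite{Mad19} and \cite{Wu25}.

\subsection{The prime $2$}
Let $\Phi$ be a totally degenerate cusp with $g_\Phi=1$. Then $P_\Phi(\bb Z_2)$ consists of the pairs $(u,a)$, where $u$ is a symmetric matrix over $\bb Z_2$ and $a\in\bb Z_2^\times$. Let $\epsilon$ be the quadratic character of $\bb Z_2^\times$ with kernel $\pm1+8\bb Z_2$. Choose $K_2$ with
\[K_2\cap P_\Phi(\bb Q_2)=\{(u,a):(-1)^{u_{11}}=\epsilon(a)\}.\]
For example, take the product of this group with the principal congruence subgroup of level $8$. For $g=1$, one may also take the subgroup of index two on which $\epsilon\circ\det$ equals the sign character of $\mathrm{GL}_2(\bb F_2)$. Its modular curve is obtained by adjoining $\sqrt{2\Delta}$ (cf.\ \cite{DD12}).

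\begin{prop}\label{prop-two}
For $F=\bb Q_2$, the chart $\ca X_\Phi\to\ca C_\Phi$ is not a torsor. For $g=1$, the reduced boundary of $\ca S^\Sigma$ is not a Cartier divisor.
\end{prop}
\begin{proof}
At level $K(n)$ the chart is $\spec R[q_{ij}^{\pm1}]$, with $R$ finite \'etale over $\bb Z_2$, and $\ca Q$ has periods $q_{ij}^n$. In the monodromy of its $2$-adic Tate module, $a$ is the cyclotomic character and $u_{ij}$ is the Kummer cocycle of $q_{ij}^n$. Since $n$ is odd and $\epsilon$ cuts out $\bb Q(\sqrt2)$, the chart at level $K$ is obtained by adjoining $\sqrt{2q_{11}}$. Thus
\[\ca X_\Phi=\spec R[q_{ij}^{\pm1}][t]/(t^2-2q_{11}),\qquad\ca C_\Phi=\spec R,\]
because the displayed ring is regular. Its special fiber is not reduced, so $\ca X_\Phi$ is not a torus torsor over $\ca C_\Phi$.

For $g=1$ we get $\ca X_\Phi(\sigma)=\spec R[q,t]/(t^2-2q)$. This scheme is singular where $2=q=t=0$, while its boundary $\spec R$ is regular. So the boundary is not a Cartier divisor there.
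\end{proof}

The chart becomes a torsor after adjoining $\sqrt2$, but only once it has been normalized again. So the torsor property cannot be recovered by flat descent. Nor does it help to change the model: by condition (c), an $R$-point of any chart would solve $t^2=2q_{11}$ with $q_{11}$ a unit.

\subsection{Odd primes}
Let $p$ be odd and $g=h+1\geq3$. Write $\Lambda=\bb Ze\oplus\Lambda_h\oplus\bb Zf$, where $e,f$ is a hyperbolic pair orthogonal to $\Lambda_h$. Fix a Lagrangian $\overline H\subset\Lambda_h/p$. Let $K\subset K(n)$ be the stabilizer of the Lagrangian $\overline H\oplus\bb F_pf$ of $\Lambda/p$. Let $\Phi$ be the cusp of the line $\bb Qe$, with $g_\Phi=1$.

\begin{prop}\label{prop-odd}
For every $F$, the chart $\ca X_\Phi\to\ca C_\Phi$ is not a torsor.
\end{prop}
\begin{proof}
At level $K(n)$, the base of the chart is the universal principally polarized abelian scheme $(\ca B,\lambda)$ over $\ca A_{h,n}$. The chart is the $\bb G_m$-torsor of a line bundle $\ca L$ with fiberwise class $\pm2n\lambda$, coming from the Poincar\'e bundle on the diagonal \cite[IV.6]{FC90}.

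An element of $P_\Phi(\bb Z_p)$ is given by its action $\gamma$ on $\Lambda_h\otimes\bb Z_p$ and by the image $f+v+ue$ of $f$. It lies in $K_p$ if and only if
\[\gamma\overline H=\overline H,\qquad v\bmod p\in\overline H,\qquad p\mid u.\]
Let $Z\to\ca A_{h,n,F}$ classify Lagrangian subgroups $H\subset\ca B[p]$. The conditions above show that $C_\Phi=\ca B_Z/H$, mapping to $\ca B$ through multiplication by $p$. They also show that $\Xi_\Phi$ is the torsor of a line bundle $L'$ whose $p$-th power is the pullback of $\ca L$.

Let $\ca Z$ be the normalization of $\ca A_{h,n}$ in $Z$. By normality, the quotient map $\ca B_Z\to C_\Phi$ extends to $\pi:\ca B_{\ca Z}\to\ca C_\Phi$. Suppose that $\ca X_\Phi$ is a torsor. Then $L'$ extends to a line bundle $\ca L'$ on $\ca C_\Phi$. On the generic fiber we have $(\pi^*\ca L')^p\cong[p]^*\ca L$. So $\pi^*\ca L'$ has Euler characteristic $\pm(2np)^h$ on every fiber of $\ca B_{\ca Z}$.

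Now let $B_0$ be the $h$-th power of a supersingular elliptic curve over $k$, with the product polarization. Then $B_0[p]$ has infinitely many Lagrangian subgroup schemes (cf.\ \cite{MB81}). Indeed, its Dieudonn\'e module has a symplectic basis $a_i,b_i$ with $\mathsf Fa_i=b_i=-\mathsf Va_i$ and $\mathsf Fb_i=\mathsf Vb_i=0$. Choose $\zeta\in\bb F_{p^2}$ with $\zeta^{p+1}=-1$. The subspaces
\[\langle a_1+\zeta a_2+tb_2,\ b_1+\zeta^pb_2,\ b_3,\dots,b_h\rangle\qquad(t\in k)\]
are distinct, Lagrangian, and stable under $\mathsf F$ and $\mathsf V$.

The moduli scheme of such subgroups is flat over $\bb Z_p$ \cite{Gor03}. So each of them lifts, together with $B_0$ and a fixed level structure, to $\overline\OO$. Each lift gives a point of $\ca Z(\overline\OO)$. The fiber of $\ca Z$ over $B_0$ is finite, so two lifts with different reductions $H_1\neq H_2$ specialize to the same point $z\in\ca Z(k)$.

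Over each lift, $\pi$ is invariant under the flat closure of $H$, because it is invariant on the generic fiber. Hence $\pi_z$ is invariant under both $H_1$ and $H_2$, and it factors through $B_0/(H_1+H_2)$. So the order of $H_1+H_2$ divides the Euler characteristic of $\pi_z^*\ca L'$. This order is a power of $p$ larger than $p^h$, while $p\nmid2n$. This is a contradiction.
\end{proof}

\section{Charts that are torsors}\label{sec-torsor}

To show that a chart is a torsor, we must find enough units in the rings $B_c$.

\begin{lem}\label{lem-units}\leavevmode
\begin{enumerate}
\item Let $B$ be a noetherian normal domain graded by a lattice, with local degree-zero part. Every $\mu_e$-torsor over $B$ is obtained by adjoining an $e$-th root of a unit.
\item Suppose that $\Frac B_c$ lies in the field generated by $B_c^\times$ and an algebraic closure of $\Frac R_c$. Then $M_c=M$.
\end{enumerate}
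\end{lem}
\begin{proof}
(1) By the Kummer sequence, it suffices to show that $\operatorname{Pic}B=0$. Every divisor class of $B$ contains a homogeneous ideal $I$. If $I$ is invertible, then $1=\sum x_iy_i$ with $x_i\in I$ and $y_i\in I^{-1}$ homogeneous of opposite degrees. One term is a unit, so $I$ is principal.

(2) Over the algebraic closure, $\Frac B_c$ becomes the function field of the torus. The units generate a subfield of index $[M:M_c]$.
\end{proof}

\subsection{A cofinal system of levels}
Let $\ca S$ be a model of abelian type at level $K$, and put $\fk g=\lie G^{\ad}$. Choose a lattice $\fk k\subset\fk g$ which is a direct sum of lattices in the $\bb Q$-simple factors, and such that $K$ stabilizes $\fk k\otimes\widehat{\bb Z}$. Let $K[m]$ be the kernel of the action of $K$ on $\fk k/m\fk k$.

\begin{thm}\label{thm-cofinal}
For all sufficiently divisible $m$, the normalization of $\ca S$ at level $K[m]$ is toroidal.
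\end{thm}

Applying this to the open subgroups of $K$ gives Theorem C(1).

\begin{proof}
There are finitely many charts. So we may fix a connected component $\Xi$ of some $\Xi_\Phi$ with $\fk u=\lie U_\Phi\neq0$. Let $\ca X$ be its model, and replace $\fk k$ by its transform under $g_\Phi$. Let $\pi_m$ be the kernel of the action of $\pi_1(\Xi)$ on $\fk k/m\fk k$. By Theorem \ref{thm-main}(4), we must show that the normalization $\ca X_m\to\ca C_m$ in the corresponding cover is a torsor. Let $M_m$ and $N_m$ be its lattices.

\emph{Step 1: the lattices.} For $u\in\fk u$ we have $(\ad u)^3=0$. So for even $m$, the operator $\exp(\ad u)$ is trivial on $\fk k/m\fk k$ exactly when $\ad u$ vanishes there. For sufficiently divisible $m$, it follows that
\[N_m=m\cdot\{u\in\fk u:(\ad u)\fk k\subset\fk k\}.\]
The units of $\ca X$ pull back to $\ca X_m$. Hence, for sufficiently divisible $m$, every prime factor of every index $[M_m:M_c]$ divides $m$.

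\emph{Step 2: comparing two representations.} Take $T$ as in Definition \ref{def-ab}. Let $\widetilde\Xi\to\Xi$ be a connected finite \'etale cover which is a component of a boundary mixed Shimura variety of $T$, with group $P$. Let $d$ be the factorial of its degree. The $1$-motive $\ca Q$ extends over the normalization of $\ca X$ in $\widetilde\Xi$. We may assume that its Tate module is $\Lambda\otimes\widehat{\bb Z}$. Each element of $\pi_1(\widetilde\Xi)$ acts on this module and on $\fk k\otimes\widehat{\bb Z}$ through a common element of $P(\A)$.

Let $\fk g'$ be the ideal of $\fk g$ generated by $\fk u$, and put $V'=\fk g'V$. Then $V$ is the orthogonal direct sum of $V'$ and $V^{\fk g'}$, and $\fk g'$ acts faithfully on $V'$. We claim that the actions of $P$ on $\fk g'$ and on $V'$ have the same kernel.

An element acting trivially on $V'$ centralizes $\fk g'$, by faithfulness. Conversely, let $\gamma\in P$ centralize $\fk g'$. It acts on $\fk u$ and on $\fk uV$ by its similitude factor, which must therefore be $1$. So $V^\gamma$ is a $\fk g'$-submodule containing $\fk uV$. Then $\fk u$ acts trivially on $V/V^\gamma$, and so does $\fk g'$. Thus $V'\subset V^\gamma$, which proves the claim.

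Let $P'$ be the quotient of $P$ by this kernel. Its coordinate ring is generated by the matrix entries $a_i$ of $\Ad(\gamma)-1$ on $\fk k\cap\fk g'$. Put $\Lambda'=\Lambda\cap V'$ and
\[f_{v,w}(\gamma)=\langle\gamma v-v,w\rangle\qquad(v\in\Lambda',\ w\in\Lambda).\]
These are functions on $P'$, and those with $w\in\Lambda'$ span the cotangent space at the identity. Clearing denominators, we find an integer $s\geq1$ with two properties:
\begin{enumerate}[label=(\roman*)]
\item each $sf_{v,w}$ is an integral polynomial in the $a_j$ without constant term;
\item each $sa_i$ is a sum of functions $f_{v,w}$ with $v,w\in\Lambda'$, plus an integral polynomial in the $a_j$ without terms of degree less than $2$.
\end{enumerate}

\emph{Step 3: flat torsors.} Write $m=se$. Then $\alpha_i(\gamma)=a_i(\gamma)/m\bmod e$ is a character of $\pi_m$. By \S\ref{subsec-mon}, $\pi_m$ acts trivially on $\mu_m$. So we may view $\alpha_i$ as a class with coefficients in $\mu_e$.

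Let $\widetilde\pi_m=\pi_m\cap\pi_1(\widetilde\Xi)$, and let $\widetilde{\ca X}_m$ be the corresponding normalization. By (i), $\widetilde\pi_m$ fixes $\Lambda'$ modulo $e\Lambda$. So each $v\in\Lambda'$ gives a section $s_v$ of $\ca Q[e]$, which extends over $\widetilde{\ca X}_m$ by normality.

The fiber of $\ca Q[e^2]\to\ca Q[e]$ over $s_v$ is a $\ca Q[e]$-torsor. Push it out along the Weil pairing with $s_w$. The result is a $\mu_e$-torsor on $\widetilde{\ca X}_m$, whose generic fiber has character $\gamma\mapsto f_{v,w}(\gamma)/e$. By (ii), the restriction of $s^2\alpha_i$ to $\widetilde\pi_m$ therefore comes from a $\mu_e$-torsor on $\widetilde{\ca X}_m$.

\emph{Step 4: units.} Let $c\in\ca C_m(k)$, and let $\spec\widetilde B$ be a connected component of the pullback of $\widetilde{\ca X}_m$ to $\spec B_c$. Lemma \ref{lem-units}(1) applies to $\widetilde B$. So over $\Frac\widetilde B$, the class $s^2\alpha_i$ is the Kummer class of a unit. Put $b=ds^2$. Taking norms, we find a unit $w_i\in B_c^\times$ whose Kummer class over $\Frac B_c$ is $b\alpha_i$.

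Assume that $b^2\mid e$, so that every prime factor of $m$ divides $e/b$. The class of $w_i$ modulo $b$-th powers is trivial. Hence $w_i=y_i^b$, and $y_i\in B_c^\times$ by normality. Restricting Kummer classes to the geometric generic fiber, which is a torus, gives $\deg w_i\equiv b\alpha_i|_{N_m}$ modulo $e$. Therefore
\[\deg y_i\equiv\alpha_i|_{N_m}\pmod{e/b}.\]

Let $r$ be a prime factor of $m$. The lattice $\fk k$ splits along $\fk g'$, and $\fk u$ acts trivially on the complementary ideal. So the common kernel on $N_m$ of the $\alpha_i\bmod r$ is $N_{mr}=rN_m$. Hence the $\deg y_i$ generate $M_m/rM_m$, and $r$ does not divide $[M_m:M_c]$. By Step 1, $M_c=M_m$.
\end{proof}

\subsection{The Hodge-type case}
Let $(G,X)$ be a subdatum of the Siegel datum. Let $K=K_pK^p$ lie in a group $K^\ddag$ as in Theorem \ref{thm-siegel}, and let $\ca S$ be the normalization of $\ca A$ in $\sh_K(G,X)_F$. Call $c\in\ca C_\Phi(k)$ \emph{ordinary} if the abelian part of $\ca Q$ at $c$ is ordinary or zero.

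\begin{prop}\label{prop-hodge}\leavevmode
\begin{enumerate}
\item If $K_p$ is the pointwise stabilizer in $G(\bb Q_p)\cap K_p^\ddag$ of a subset of $\Lambda/p^m\Lambda$, then $\ca S$ is toroidal.
\item If $p>2$ or $\sqrt{-1}\in F$, then $M_c=M_\Phi$ at every ordinary point, for every $K_p$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a Siegel level $K'=K'_pK'^p\subset K^\ddag$ with $K'\cap G(\A)=K$. In case (1), let $K_p'$ be the pointwise stabilizer of the same subset. For Hodge-type data, $N_\Phi$ is given by $U_\Phi(\bb Q)\cap g_\Phi Kg_\Phi^{-1}$. So the character lattice at level $K'$ surjects onto $M_\Phi$. Units pull back, so we may assume that $G=\GSp(V)$ and $K^p=K^{\ddag,p}$.

Let $B\subset B_c$ be the ring of the chart of $\ca A$ at the image of $c$. It is a Laurent polynomial ring over its degree-zero part $R$. Both $\ca G$ and the map from $Y$ to the abelian part $\ca B$ of $\ca G$ are defined over $R$. Put $\bb K=\Frac B$ and $\bb K_c=\Frac B_c$.

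(1) The field $\bb K_c$ is generated over $\bb K$ by finitely many sections $(y_i,g_i)$ of $\ca Q[p^m]$, with $g_i\in\ca G(B_c)$. The image of $g_i$ in $\ca B$ is a point of a finite $R$-scheme, so it lies in $\ca B(R_c)$. Lift it to $g_i'\in\ca G(R_c)$. Then $g_i/g_i'$ is a point of the split toric part, that is, a tuple of units of $B_c$. So $\bb K_c$ is generated by units over $\Frac R_c$, and Lemma \ref{lem-units}(2) applies.

(2) Over $B$, the group $\ca Q[p^m]$ is an extension of $(\bb Z/p^m)^g$ by $\mu_{p^m}^g$. Indeed, the multiplicative subgroup and the \'etale quotient are both defined over the strictly henselian ring $R$. By Lemma \ref{lem-units}(1), the generic fiber is split by roots of unity and $p^m$-th roots of units of $B$. Kummer theory then shows that, for some $m$, the field $\bb K_c(\mu_{p^\infty})$ is generated over $\bb K(\mu_{p^\infty})$ by elements $w$ with $w^{p^m}\in B^\times$.

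The group $\mathrm{Gal}(\bb K_c(\mu_{p^\infty})/\bb K_c)$ is infinite, since $\bb K_c$ has a discrete valuation above $p$. By hypothesis it is procyclic. Let $a\in\bb Z_p^\times$ be a topological generator. As $a-1$ is surjective on $\mu_{p^\infty}$, we can write $a(w)/w=\zeta/a(\zeta)$ with $\zeta\in\mu_{p^\infty}$. Then $\zeta w$ lies in $\bb K_c$, and it is a unit of $B_c$ by normality. Lemma \ref{lem-units}(2) applies again.
\end{proof}

\end{document}
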